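\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath, amssymb}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\pa}{\partial}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\Res}{Res}

\title{Interface Minimal Model Holography on Riemann Surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{We extend the exact holographic match of chiral meson correlation functions from the sphere to every Riemann surface, for any number of flavors. We prove that the $\cW_\infty$ Ward identities are equivalent, at finite coupling, to local gauge constraints on Wilson lines in the dual 5d Chern-Simons theory. The proof rests on a Wick theorem in which Dunkl operators replace derivatives. On the sphere we establish the expected uniqueness of the solution. On the torus, with one flavor, we express all solutions through elliptic Calogero Hamiltonians. At higher genus we show that the solutions are unobstructed and counted by the Hitchin base.}
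\begin{document}
\maketitle

\section{Introduction}
Minimal Model Holography \cite{GG} relates the $\cW_N$ minimal models to higher spin gravity in AdS${}_3$. Gaiotto and Zeng \cite{GZ} recently gave it a String Theory formulation. They couple $K$ flavors of 2d chiral fermions to 3d $SU(N)$ Chern-Simons theory and obtain an interface with chiral algebra
\begin{equation}\label{eq:coset}
\frac{SU(N)_\kappa\times \mathrm{Ff}_\bC^{KN}}{SU(N)_{\kappa+K}}\,.
\end{equation}
In the 't Hooft expansion at fixed $t=\frac{N}{\kappa+N}$ this coset becomes the universal algebra $\cW^{(K)}_\infty$, whose mesons assemble into a pseudo-differential Miura operator. The proposed dual is a stack of $K$ coisotropic A-branes, which carry the 5d non-commutative Chern-Simons theory of \cite{Cos16,Cos17}. Mesons are dual to Wilson lines in that theory.

The central test of this proposal takes place on the sphere. Global gauge transformations act on $n$ Wilson lines through two Calogero representations, one at each end of the lines. Both the bulk amplitude and the boundary correlation function intertwine these representations. They therefore agree if the intertwiner is unique, a property which is asserted without proof in \cite{GZ}. A second test compares the OPEs of the two sides in the planar limit.

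The sphere argument depends on global symmetries. A surface of genus at least two has no global holomorphic differential operators of positive order, so these symmetries are absent. Its correlation functions are not unique either, as they form a space of conformal blocks. Our goal is to show that \emph{local} gauge transformations are enough. The constraints they impose have exactly the same solutions as the $\cW_\infty$ Ward identities, on any surface.

Our results are exact in the couplings and can be summarized as follows:
\begin{itemize}
\item All Riemann surfaces. For every surface, compact or not, and every flavor bundle, the conformal blocks of $\cW_\infty^{(K)}$ are in linear bijection with the gauge-invariant amplitudes of bulk Wilson lines. In particular, gauge invariance implies the full quantum OPE.
\item A Wick theorem. A product of Miura operators has non-singular coefficients when it is expanded in Dunkl operators. The Taylor coefficients of these form a basis of $\cW_\infty^{(K)}$. This gives the general local solution of the Ward identities in closed form.
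\item The sphere. The intertwiner of \cite{GZ} is unique for all $n$ and $K$.
\item The torus. For $K=1$ every correlation function of Miura operators is an explicit function of the elliptic Calogero Hamiltonians, with one free constant for each partition.
\item Higher genus. For a flat simple flavor bundle, every symmetric tensor built from holomorphic differentials is the leading term of an exact amplitude. This classifies the amplitudes.
\end{itemize}

Several ingredients have appeared before. Proch\'azka expressed the $\cW_\infty$ OPE through non-singular bilocal combinations of Miura currents \cite{Pro14} (see \cite{EP} for $K>1$) and observed that free boson Miura correlators generate Calogero Hamiltonians \cite{Pro19}. The work closest to ours is that of Gaiotto, Rap\v{c}\'ak and Zhou \cite{GR,GRZ}. They identified Miura operators as gauge-invariant junctions, related their matrix elements to the spherical Cherednik algebra and computed their vacuum correlators. The implication from the OPE to gauge invariance is thus essentially theirs on the plane, although we give a short proof of it. Our main contributions are the converse, its global form and the solution of the constraints. We also borrow from \cite{Eti} the idea that Cherednik algebras form sheaves. Perturbative bulk calculations of Miura operators can be found in \cite{IJZ,Ash}. More recently, \cite{GWB} derived principal W-algebras by perturbatively quantizing a 3d Poisson sigma model, which is a complementary route to the OPE.

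Two remarks delimit our claims. First, as in \cite{GZ}, we characterize bulk amplitudes by gauge invariance. We take the quantum gauge algebra of the Wilson lines from \cite{Cos17,GR,GRZ} and do not evaluate 5d Feynman diagrams. This physical input is stated in Section \ref{sec:bulk}, and everything after it is proved. Second, at positive genus we match the full spaces of solutions. We do not derive from the bulk which vector corresponds to a given state of the 3d Chern-Simons theory. At integer $N$ and $\kappa$, the blocks of the coset \eqref{eq:coset} lie in the subspace where its null fields vanish.

\subsection{Structure of the Paper}
Section \ref{sec:mesons} sets up the boundary correlation functions and Section \ref{sec:lines} the bulk constraints. Section \ref{sec:match} proves their equivalence. Section \ref{sec:compact} solves the constraints on compact surfaces. The algebraic properties of Dunkl operators which we need are derived in Appendix \ref{app:dunkl}.

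\section{Mesons on a Riemann surface}\label{sec:mesons}
\subsection{Miura operators}
Fix $\lambda\in\bC$, $g\neq0$ and $K\geq1$. The chiral algebra $V=\cW_\infty^{(K)}$ is generated by the entries of $K\times K$ matrices $U_a(z)$ of dimension $a\geq1$. We collect them into the Miura operator
\begin{equation}
M(z)=\sum_{a\geq0}U_a(z)\,\pa^{\lambda-a}\,,\qquad U_0=1\,.
\end{equation}
We use two facts from the construction of $V$ in \cite{GRZ} (see also \cite{Pro14,EP,Lin}), with generators rescaled so that $M$ is monic.
\begin{itemize}
\item[(W1)] Ordered monomials in the generators and their derivatives form a basis of $V$. The structure constants in this basis are polynomials in $\lambda$.
\item[(W2)] If $\lambda=L$ is a positive integer, $M\mapsto(\pa+J^1)\cdots(\pa+J^L)$ defines a map from $V$ to $L$ commuting $\fgl_K$ current algebras. It is injective in dimension at most $L$.
\end{itemize}
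Each current in (W2) has the OPE
\begin{equation}\label{eq:JJ}
J_1(z_1)J_2(z_2)\sim\frac{g(g+P)}{z_{12}^2}+\frac{g\,(J_2(z_2)-J_1(z_2))P}{z_{12}}\,.
\end{equation}
Here $z_{rs}=z_r-z_s$, the subscripts of $J$ label the factors of $\bC^K\otimes\bC^K$, and $P$ exchanges the factors. From now on a matrix inserted at $z_r$ always acts on the $r$-th factor of $(\bC^K)^{\otimes n}$.

Taking the trace over the first factor removes the simple pole in \eqref{eq:JJ}. Hence the zero mode of $\Tr U_1$ annihilates $U_a$ at large integer $\lambda$, and by (W1) at all $\lambda$:
\begin{equation}\label{eq:zeromode}
\oint dz\,\Tr U_1(z)\;U_a(w)=0\,.
\end{equation}

The interface \eqref{eq:coset} corresponds to $\lambda=t$ and $g=(\kappa+N)^{-1}$, so $g$ counts orders in the 't Hooft expansion. The second tower of mesons in \cite{GZ} consists of composite fields in $V$. Our match covers all fields in $V$, and so includes both towers and their mixed correlators.

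\subsection{Conformal blocks}
Let $X$ be a Riemann surface with a holomorphic flavor bundle $F$ of rank $K$. A \emph{chart} is an open set $D\subset X$ with an injective coordinate $z:D\to\bC$ and a frame for $F$. We allow $D$ to be disconnected, so that any finite set of points lies in one chart.

The Miura operator maps $F$-valued densities of weight $\frac{1-\lambda}{2}$ to those of weight $\frac{1+\lambda}{2}$. Under a change of coordinate $w(z)$ and of frame $\rho(z)$,
\begin{equation}\label{eq:law}
M^{(z)}=\rho\,(w')^{\frac{1+\lambda}{2}}\,M^{(w)}\,(w')^{\frac{\lambda-1}{2}}\rho^{-1}\,.
\end{equation}
The fractional powers cancel against those in $\pa_w^\lambda=(w')^{-\lambda}(\pa_z^\lambda+\cdots)$. Thus $U_a$ transforms as an $\End F$-valued $a$-differential, up to terms linear in the $U_b$ with $b<a$. The coefficients are holomorphic and polynomial in $\lambda$. For example,
\begin{equation}\label{eq:U1law}
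U_1^{(z)}=w'\rho\, U_1^{(w)}\rho^{-1}-\lambda\rho'\rho^{-1}\,.
\end{equation}

A \emph{conformal block} on a chart is a system of correlation functions $\langle A_1(z_1)\cdots A_n(z_n)\rangle$ for $n\geq0$, multilinear in $A_r\in V$ \cite{FBZ}. They are meromorphic on $D^n$, with poles only on the diagonals $z_r=z_s$, and are symmetric under permutations of the insertions. Identity insertions can be dropped, $\pa A$ inserts the derivative of $A$, and the Laurent expansion at $z_r=z_s$ is given by the OPE.

All correlators can be obtained by contour integration from
\begin{equation}\label{eq:corr}
G_n=\langle M(z_1)\cdots M(z_n)\rangle\,.
\end{equation}
A conformal block on $X$ is a block on each chart such that the $G_n$ are related by \eqref{eq:law} in every variable. We do not normalize $G_0$. Other insertions, such as Chern-Simons Wilson lines crossing the interface, are accommodated by deleting points from $X$.

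\section{Wilson lines and the local gauge algebra}\label{sec:lines}
\subsection{The Dunkl expansion}
For $m\in\bZ^n$ write $|m|=\sum_r m_r$ and $\pa^{\lambda+m}=\prod_r\pa_r^{\lambda+m_r}$. Let $\Psi_n^\lambda$ be the space of formal operators
\begin{equation}
T=\sum_m T_m(z)\,\pa^{\lambda+m}\,,
\end{equation}
with finitely many terms above any given value of $|m|$. The coefficients take values in $\End(\bC^K)^{\otimes n}$ and are meromorphic on $D^n$, with poles only on the diagonals. The \emph{order} of $T$ is the largest $|m|$ which occurs. The corresponding terms give the \emph{leading symbol} $\sum T_m\,p^m$.

Let $\sigma_{rs}$ exchange $z_r$ with $z_s$, and let $P_{rs}$ exchange the flavor factors. We call a function or an operator \emph{symmetric} if it is invariant under all $\sigma_{rs}P_{rs}$. The Dunkl operators
\begin{equation}
y_r=\pa_r+g\sum_{s\neq r}\frac{1}{z_{rs}}\,\sigma_{rs}
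\end{equation}
commute with each other \cite{Dun,Pol}. For an operator $x$ containing exchanges, let $[x]$ be the differential operator which agrees with $x$ on symmetric $(\bC^K)^{\otimes n}$-valued functions. It is found by moving each exchange to the right and trading it for a flavor permutation.

For $m\in\bN^n$, with $0\in\bN$, we define
\begin{equation}
Y^m=[y_1^{m_1}\cdots y_n^{m_n}]\,,\qquad E_n=[y_1\cdots y_n]\,.
\end{equation}
For two variables,\footnote{The two-point function is printed in \cite{GZ} with the opposite sign of the potential. The sign in \eqref{eq:Y2} is the one for which $E_2$ commutes with \eqref{eq:H}.}
\begin{equation}\label{eq:Y2}
Y^{(1,0)}=\pa_1+\frac{gP}{z_{12}}\,,\qquad Y^{(0,1)}=\pa_2-\frac{gP}{z_{12}}\,,\qquad E_2=\pa_1\pa_2+\frac{g(g+P)}{z_{12}^2}\,.
\end{equation}
The operator $E_n$ commutes with the Calogero Hamiltonian
\begin{equation}\label{eq:H}
H_n=\Big[\sum_r y_r^2\Big]=\sum_r\pa_r^2-\sum_{r<s}\frac{2g(g+P_{rs})}{z_{rs}^2}\,.
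\end{equation}

Now fix $m\in\bZ^n$ and add a large integer $L$ to each entry. The coefficient of $\pa^{L+m'}$ in $Y^{L+m}$ is a polynomial in $L$, as shown in Appendix \ref{app:powers}. Setting $L=\lambda$ defines $Y^{\lambda+m}\in\Psi_n^\lambda$, and $m=0$ gives $E_n^\lambda$. As $Y^{\lambda+m}$ equals $\pa^{\lambda+m}$ up to lower order, every $T\in\Psi_n^\lambda$ has a unique \emph{Dunkl expansion}
\begin{equation}
T=\sum_m f_m(z)\,Y^{\lambda+m}\,.
\end{equation}
We call $T$ \emph{regular} if its Dunkl coefficients $f_m$ have no poles. In Appendix \ref{app:dunkl} we prove four properties.
\begin{itemize}
\item[(R1)] Products. If $T\in\Psi_n^\lambda$ and $T'\in\Psi_n^\mu$ are regular and $T'$ is symmetric, then $TT'$ is regular.
\item[(R2)] Covariance. Applying \eqref{eq:law} to every variable preserves regularity. The new $f_m$ is the tensor transform of the old one, plus a holomorphic combination of the $f_{m'}$ with $|m'|>|m|$.
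\item[(R3)] Clusters. Group the entries of a point of $D^n$ into clusters of equal values. Then $T$ is regular near that point if and only if it has holomorphic coefficients when expanded in products of the $Y$'s of the separate clusters.
\item[(R4)] Decoupling. For $a\in\bN^n$, the operator $Y^{\lambda-a}$ contains only terms $\pa^{\lambda-b}$ with $b\in\bN^n$. Its coefficient of $\pa_n^\lambda$ vanishes if $a_n>0$. If $a=(a',0)$, this coefficient is the operator $Y^{\lambda-a'}$ in $n-1$ variables.
\end{itemize}
By (R1), the symmetric regular elements of $\Psi_n^0$ form an algebra $\cA_n$, and those of $\Psi_n^\lambda$ form the space
\begin{equation}\label{eq:bimodule}
\cA_nE_n^\lambda=E_n^\lambda\cA_n\,.
\end{equation}

\subsection{Bulk amplitudes}\label{sec:bulk}
Over a chart, the coisotropic branes wrap $\bR\times T^*D$. Back-reaction glues the two halves of $\bR$ by $z\to z+\lambda/p$, where $p$ is the fiber coordinate. The quantum version of this gluing is conjugation by $\pa^\lambda$ \cite{GZ}. A set of $n$ mesons creates $n$ Wilson lines running from one half to the other. Each line carries a flavor index and a dynamical position $(z_r,\pa_r)$, so their amplitude is an operator $G_n\in\Psi_n^\lambda$.

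Parallel lines couple to the bulk through the Calogero representation of the quantum gauge algebra \cite{Cos17,GR,GRZ}. Its image is the spherical Cherednik algebra, which consists of the symmetric finite sums $\sum_{m\in\bN^n}f_mY^m$ with holomorphic coefficients. Near the holographic boundary $p=\infty$, gauge parameters may contain inverse powers of $p$, and this algebra is completed to $\cA_n$. Bulk fluctuations can only dress the gluing by elements of $\cA_n$.

Accordingly, we define a \emph{bulk amplitude} to be a sequence $G_n\in\Psi_n^\lambda$, $n\geq0$, in every chart, with the following properties.
\begin{itemize}
\item[(B1)] Geometry. Each $G_n$ is symmetric and transforms by \eqref{eq:law}. The weights $\frac{1\pm\lambda}{2}$ identify the two halves of the bulk as oppositely twisted cotangent bundles of $X$.
\item[(B2)] Boundary condition. A line sent to $p=\infty$ feels only the background:
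\begin{equation}
G_n=\sum_{a\in\bN^n}C_a(z)\,\pa^{\lambda-a}\,,\qquad C_{(a',0)}=C_{a'}\otimes1\,.
\end{equation}
\item[(B3)] Gauge invariance. Each $G_n$ is regular, i.e. it belongs to \eqref{eq:bimodule}.
\end{itemize}
No OPE enters this definition.

\subsection{Gauge invariance as an intertwining relation}
We now show that (B3) is the local form of the intertwining condition of \cite{GZ}. Normalize $G_0=1$, so that $G_n$ has leading term $\pa^\lambda$.
\begin{quote}\itshape
For a symmetric $G\in\Psi_n^\lambda$ with leading term $\pa^\lambda$, the following are equivalent: (i) $G$ is regular; (ii) $G\cA_n=\cA_nG$; (iii) $GH_n=H'G$ for some $H'\in\cA_n$.
\end{quote}
Condition (ii) says that any gauge transformation can be moved from one end of the lines to the other. The sphere condition of \cite{GZ} includes (iii) with $H'=H_n$.

Set $S=GE_n^{-\lambda}=1+\cdots$. If (i) holds, $S$ is invertible in $\cA_n$ by a geometric series, and (ii) follows from \eqref{eq:bimodule}. Clearly (ii) implies (iii).

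Assume (iii), so that $SH_n=H'S$, and suppose that $S$ is not regular. Let $d<0$ be the highest order at which a Dunkl coefficient of $S$ has a pole. Let $S_0\in\cA_n$ be the sum of the terms of higher order in the Dunkl expansion. Then $S_0^{-1}S=1+T$, where the leading symbol $\tau$ of $T$ has a pole. With $H''=S_0^{-1}H'S_0\in\cA_n$ we have
\begin{equation}
(H''-H_n)(1+T)=[T,H_n]\,.
\end{equation}
The top term of the commutator has symbol $-2\sum_rp_r\pa_{z_r}\tau$. If $\tau=c\,z_{12}^{-k}+\cdots$ with $k\geq1$, this symbol contains the non-zero pole $2k(p_1-p_2)\,c\,z_{12}^{-k-1}$. But the left hand side has the same leading symbol as $H''-H_n\in\cA_n$, which is holomorphic. This contradiction proves (i).

\section{The holographic match}\label{sec:match}
In this Section we prove our main result.
\begin{quote}\itshape
For every Riemann surface $X$, every flavor bundle $F$, every $\lambda$ and every $g\neq0$, the assignment \eqref{eq:corr} is a linear isomorphism from the conformal blocks of $\cW_\infty^{(K)}$ onto the bulk amplitudes.
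\end{quote}
Both sides are glued by \eqref{eq:law}, so we may work in a single chart. The map is injective because the $U_a$ generate $V$. Its image obeys (B1) and (B2) by construction. It remains to prove (B3) and surjectivity.

\subsection{From the OPE to gauge invariance}\label{sec:forward}
Define multi-local operators $\cN_a$ by the Dunkl expansion
\begin{equation}\label{eq:wick}
M(z_1)\cdots M(z_n)=\sum_{a\in\bN^n}\cN_a(z_1,\dots,z_n)\,Y^{\lambda-a}\,.
\end{equation}
Only $a\in\bN^n$ occur, by (R4). Each $\cN_a$ equals $U_{a_1}(z_1)\cdots U_{a_n}(z_n)$ plus a finite sum of products with smaller $|a|$. The coefficients are rational in the $z_{rs}$ and polynomial in $\lambda$.

We begin with $n=2$. For a single current, \eqref{eq:Y2} gives
\begin{align}
(\pa_1+J_1(z_1))&(\pa_2+J_2(z_2))=E_2+J_1(z_1)Y^{(0,1)}+J_2(z_2)Y^{(1,0)}\cr
&+\left(J_1(z_1)J_2(z_2)-\frac{g(g+P)}{z_{12}^2}-\frac{g\,(J_2(z_2)-J_1(z_1))P}{z_{12}}\right).
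\end{align}
The last bracket is non-singular by \eqref{eq:JJ}. When this expression acts on the vacuum, each of its components is therefore a symmetric regular operator.

For $\lambda=L$ we can reorder the factors in (W2), because the different currents commute:
\begin{equation}
M(z_1)M(z_2)\mapsto\prod_{j=1}^L(\pa_1+J^j_1(z_1))(\pa_2+J^j_2(z_2))\,.
\end{equation}
The components of this product are regular by (R1).

Now take the component of $\cN_a(z_1,z_2)\vac$ along a fixed basis vector of $V$. Its polar part is polynomial in $\lambda$ by (W1). It vanishes at all large integers by the injectivity in (W2), so it vanishes identically. Thus $\cN_a(z_1,z_2)$ has a non-singular OPE for every $\lambda$.

Finally, consider $G_n$ in an arbitrary block, near a point where only $z_1$ and $z_2$ coincide. The coefficients of its cluster expansion are
\begin{equation}
\langle\cN_{(a_1,a_2)}(z_1,z_2)\,U_{a_3}(z_3)\cdots U_{a_n}(z_n)\rangle\,,
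\end{equation}
and these are holomorphic. By (R3), the Dunkl coefficients of $G_n$ have no pole at a generic point of any diagonal. They have no other polar divisors, so they are holomorphic. This proves (B3).

As an example, take $K=1$ and set $\gamma=g(g+1)$. Then
\begin{align}
\cN_{(1,1)}&=U_1(z_1)U_1(z_2)-\frac{\lambda\gamma}{z_{12}^2}+g\,\frac{U_1(z_1)-U_1(z_2)}{z_{12}}\,,\cr
\cN_{(1,2)}&=U_1(z_1)U_2(z_2)-\frac{\lambda(\lambda-1)\gamma}{z_{12}^3}-\frac{(\lambda-1)\gamma\,U_1(z_2)}{z_{12}^2}+g\,\frac{U_2(z_1)-U_2(z_2)}{z_{12}}\,.
\end{align}
The absence of poles reproduces the first OPEs of $\cW_\infty$. In general it fixes the singular part of $U_a(z_1)U_b(z_2)$ in terms of products of lower total spin.

\subsection{A Wick theorem for $\cW_\infty$}
The $\cN_a$ behave like the normal-ordered products of a free theory.
\begin{quote}\itshape
The vectors $\cN_a(z_1,\dots,z_n)\vac$ are power series in the $z_r$. The Taylor coefficients of their matrix entries, for $n\geq0$ and all $a_r\geq1$, taken up to permutation of the $n$ insertions, form a basis of $V$.
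\end{quote}
Any component of $A_1(z_1)\cdots A_n(z_n)\vac$ is a rational function, and these functions form a block on $\bC$ \cite{FBZ}. The first statement thus follows from Section \ref{sec:forward}.

A Taylor coefficient is labeled by a spin $a_r$, a derivative order $k_r$ and two flavor indices $i_r,j_r$ for each insertion. Since \eqref{eq:wick} is symmetric, it depends only on the unordered collection of labels.

Let $V_{\leq d}$ be spanned by the monomials whose generators have total spin at most $d$, not counting derivatives. The singular terms in the OPE of $U_a$ and $U_b$ have dimension less than $a+b$. It follows that the associated graded of $V$ is commutative and that non-negative modes act on it by zero \cite{Li}. By (W1) it is the free polynomial algebra on the entries of the $\pa^kU_a$.

In $V_{\leq|a|}/V_{\leq|a|-1}$, the products with smaller $|a|$ drop out of $\cN_a\vac$, and so do all annihilation modes. The coefficient of $\prod_rz_r^{k_r}/k_r!$ therefore has image
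\begin{equation}
\prod_r\pa^{k_r}(U_{a_r})^{i_r}_{j_r}\,.
\end{equation}
These monomials are a basis of the associated graded. Their lifts are thus a basis of $V$.

\subsection{From gauge invariance to the OPE}\label{sec:converse}
We first solve the bulk constraints in a chart. The Dunkl expansion is computed by repeatedly subtracting leading terms. By (R4), this process stays within the span of the $\pa^{\lambda-a}$ with $a\in\bN^n$. Extracting the coefficient of $\pa_n^\lambda$ with (R4), we find that (B2) is equivalent to
\begin{equation}\label{eq:general}
G_n=\sum_{a\in\bN^n}f_a(z)\,Y^{\lambda-a}\,,\qquad f_{(a',0)}=f_{a'}\otimes1\,.
\end{equation}
The same argument gives $\cN_{(a',0)}=\cN_{a'}\otimes1$. The general amplitude on $D$ is therefore \eqref{eq:general}, where the $f_a$ with all $a_r\geq1$ are holomorphic functions subject only to permutation symmetry. We must show that each such choice comes from a block.

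Fix $x\in D$ and some spectator insertions, with given spins and flavor indices, at distinct points other than $x$. Extract the corresponding coefficient from the amplitude. We are left with a symmetric sequence $\tilde G_n$ in the remaining variables which obeys (B2). It is regular near $(x,\dots,x)$ by (R3), so it has the form \eqref{eq:general} with holomorphic coefficients $\tilde f_a$.

By the Wick theorem, there is a unique linear functional $\varphi$ on $V$ for which
\begin{equation}
\varphi\big(\cN_a(z_1-x,\dots,z_n-x)\vac\big)
\end{equation}
is the Taylor series of $\tilde f_a$ whenever all $a_r\geq1$. Zero entries of $a$ can be dropped on both sides, so the same holds for every $a$. Comparing \eqref{eq:wick} with \eqref{eq:general}, we obtain
\begin{equation}\label{eq:phi}
\tilde C_a(z_1,\dots,z_n)=\varphi\big(U_{a_1}(z_1-x)\cdots U_{a_n}(z_n-x)\vac\big)\,.
\end{equation}
This is an identity of Taylor series at $x$, once both sides are multiplied by a high power of $\prod_{r<s}z_{rs}$.

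We can now define the correlators of composite fields. The space $V$ is spanned by words $A=U_{a_1,(k_1)}\cdots U_{a_j,(k_j)}\vac$ in the modes $U_{a,(k)}=\Res_{z=0}z^kU_a(z)$, with flavor indices suppressed. We insert $A(x)$ by applying
\begin{equation}\label{eq:residues}
\Res_{z_1=x}(z_1-x)^{k_1}\cdots\Res_{z_j=x}(z_j-x)^{k_j}
\end{equation}
to the appropriate $C_a$, starting from the right. The contours around different insertion points are disjoint, so these operations commute.

Hold the variables of the other insertions fixed on their contours and treat them as spectators. By \eqref{eq:phi}, the result of \eqref{eq:residues} is $\varphi(A)$. Hence it depends only on the vector $A\in V$, and linearly so. The correlators are thus well defined and symmetric. The identity is the empty word. The derivative rule follows by differentiating \eqref{eq:residues} with respect to $x$.

The operation \eqref{eq:residues} consists of multiplications by powers of coordinate differences, finitely many derivatives and restrictions. It therefore produces meromorphic functions with poles only on the diagonals, and it commutes with Taylor expansion at $x$. Apply the residues for $A(x_1)$ and $B(x_2)$ to both sides of \eqref{eq:phi}. By associativity in $V$, the expansion near $(x,x)$ is
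\begin{equation}
\langle A(x_1)B(x_2)\cdots\rangle=\varphi\big(A(x_1-x)B(x_2-x)\vac\big)\,.
\end{equation}
Setting $x_2=x$ gives the OPE of $A$ and $B$. We have constructed a block whose Miura correlators are the given $G_n$, which completes the proof.

It follows that \eqref{eq:general} is also the general solution of the $\cW_\infty^{(K)}$ Ward identities on any open subset of $\bC$. For instance, let $\ell(z)=\sum_au_a(z)\pa^{\lambda-a}$, with $u_0=1$, be a classical bulk background in the Miura variables of \cite{GZ}. The choice $f_a=\prod_ru_{a_r}(z_r)$ gives an exact amplitude which reduces to $\prod_r\ell(z_r)$ as $g\to0$.

\section{Correlation functions on compact surfaces}\label{sec:compact}
Let $X$ be compact and connected, with canonical bundle $\omega$. Define
\begin{equation}
\fh=\bigoplus_{a\geq1}\fh_a\,,\qquad\fh_a=H^0(X,\End F\otimes\omega^a)\,,
\end{equation}
and grade the symmetric algebra $\Sym(\fh)$ by total spin. For $K=1$, the space $\fh$ is the base of the $GL_L$ Hitchin system in the limit $L\to\infty$.

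Let $\cB_d$ be the space of amplitudes with $C_b=0$ for all $|b|<d$. For such an amplitude, the $C_a$ with $|a|=d$ equal the $f_a$ and transform as tensors. Those with all $a_r\geq1$ form a symmetric collection of holomorphic sections of the bundles
\begin{equation}
\Omega_a=\boxtimes_{r=1}^n(\End F\otimes\omega^{a_r})
\end{equation}
on $X^n$. Taking this leading term gives an injection
\begin{equation}\label{eq:gr}
\cB_d/\cB_{d+1}\hookrightarrow\Sym(\fh)_d\,.
\end{equation}
We will show that it is an isomorphism in each of the cases below.

\subsection{The sphere}
Take $F$ trivial. Then $\fh=0$, and by \eqref{eq:gr} there is at most one amplitude with $G_0=1$. On $\bC$, the choice $f_a=\delta_{a,0}$ gives
\begin{equation}\label{eq:sphere}
G_n=E_n^\lambda\,,
\end{equation}
which is invariant under translations and dilatations.

Its variation under a special conformal transformation is again an amplitude on $\bC$, with entire Dunkl coefficients homogeneous of degree $1-|a|$. These vanish for $|a|\geq2$. They also vanish for $|a|\leq1$, since $U_0$ is invariant, $U_1$ obeys \eqref{eq:U1law} and $\langle U_1\rangle=0$. Hence \eqref{eq:sphere} is M\"obius invariant and extends to the sphere. We have recovered the correlators of \cite{GRZ} from the bulk.

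We can also prove uniqueness in the form needed in \cite{GZ}, for each $n$ separately.
\begin{quote}\itshape
Let $T\in\Psi_n^\lambda$ on $\bC$ commute with $H_n$ and intertwine the $\fsl_2$ actions of weights $\frac{1-\lambda}{2}$ and $\frac{1+\lambda}{2}$. If $K>1$, let it also commute with the flavor generators $[\sum_r\xi_ry_r]$ for $\xi\in\fgl_K$. Then $T$ is a multiple of $E_n^\lambda$.
\end{quote}
The operator $E_n^\lambda$ has these properties. Thus $S=TE_n^{-\lambda}$ commutes with $H_n$ and with one $\fsl_2$ action. Its leading symbol $\tau$ then Poisson commutes with $\sum p_r$, $\sum p_r^2$ and $\sum z_r^2p_r$.

The bracket of the last two is a multiple of $\sum z_rp_r^2$. Further brackets give $\sum p_r^k$ and $\sum z_rp_r^k$ for all $k\geq1$. By the Vandermonde determinant, the first family forces $\pa\tau/\pa z_r=0$, and the second then forces $\pa\tau/\pa p_r=0$. So $\tau$ is a constant matrix. It commutes with $\sum_r\xi_rp_r$ for all $\xi$ and $p$, and is therefore a scalar.

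In particular, any non-zero solution $S$ has order zero. As $S-\tau$ is a solution without terms of non-negative order, it vanishes.

\subsection{The torus}
Take $K=1$ and $F$ trivial, and use a flat coordinate. Define
\begin{equation}
\cE_n(u)=\sum_{\pi}\ \prod_{\{r,s\}\in\pi}\gamma\,\wp(z_{rs})\prod_{r\notin\pi}(\pa_r+u)=\sum_{j=0}^nu^{n-j}I_j\,,
\end{equation}
where $\pi$ runs over collections of disjoint pairs in $\{1,\dots,n\}$. The operators $I_j$ commute with each other \cite{OS}. They are the integrals of motion of the elliptic Calogero Hamiltonian
\begin{equation}\label{eq:ell}
I_1^2-2I_2=\sum_r\pa_r^2-2\gamma\sum_{r<s}\wp(z_{rs})\,.
\end{equation}

We introduce formal roots by $\cE_n(u)=\prod_r(u+k_r)$, so that a symmetric polynomial in the $k_r$ denotes a polynomial in the $I_j$. Complex powers of $I_n=k_1\cdots k_n$ are defined as in Appendix \ref{app:powers}. For a partition $\nu$ with monomial symmetric polynomial $m_\nu$, set
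\begin{equation}
G_n^\nu=(k_1\cdots k_n)^\lambda\,m_\nu(k_1^{-1},\dots,k_n^{-1})\,.
\end{equation}
This is $I_n^{\lambda-\nu_1}$ times a polynomial in the $I_j$. It vanishes if $\nu$ has more than $n$ parts.
\begin{quote}\itshape
The amplitudes on the torus are precisely the sequences
\begin{equation}\label{eq:torus}
G_n=\sum_\nu c_\nu\,G_n^\nu\,,
\end{equation}
with arbitrary constants $c_\nu$ independent of $n$. In particular, every genus one correlator of Miura operators commutes with \eqref{eq:ell}.
\end{quote}
By the ordinary Wick theorem, $\cE_n(u)$ is the correlator of $\prod_r(\pa_r+J(z_r))$ for a $U(1)$ current with mean $u$ and propagator $\gamma\wp$, as in \cite{Pro19}. It is thus an amplitude with $\lambda=1$.

In a flat coordinate, composition of operators preserves (B1) and (B2). It preserves (B3) by (R1). Hence
\begin{equation}
\prod_{j=1}^L\cE_n(u_j)=\prod_{r=1}^n\sum_{a=0}^Le_a(u)\,k_r^{L-a}=\sum_{\nu_1\leq L}e_\nu(u)\,G_n^\nu\big|_{\lambda=L}
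\end{equation}
is an amplitude with $\lambda=L$ for all $u_1,\dots,u_L$. Here $e_\nu=\prod_ie_{\nu_i}$ is a product of elementary symmetric polynomials. These products are linearly independent for $\nu_1\leq L$. So $G^\nu$ is an amplitude for all large integers $\lambda$, and by polynomiality for every $\lambda$.

The leading symbol of $G_n^\nu$ is $m_\nu(p_1^{-1},\dots,p_n^{-1})$. Since each $\fh_a$ is one-dimensional, the $G^\nu$ with $|\nu|=d$ map to a basis of $\Sym(\fh)_d$ under \eqref{eq:gr}. Subtracting leading terms in turn now expresses any amplitude uniquely as \eqref{eq:torus}. A given $C_a$ receives contributions only from $|\nu|\leq|a|$, so no question of convergence arises.

For example, the coefficient of $(\pa_1\pa_2)^{\lambda-2}$ in \eqref{eq:torus} is
\begin{align}
\langle U_2(z_1)U_2(z_2)\rangle={}&c_\emptyset\,\lambda(\lambda-1)\left(\frac{\gamma^2}{2}\wp^2-\frac{(2\lambda-1)\gamma}{6}\wp''\right)\cr
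&+\gamma\left((\lambda-1)c_{(1,1)}-2c_{(2)}\right)\wp+c_{(2,2)}\,,
\end{align}
with $\wp=\wp(z_{12})$.

\subsection{Higher genus}
Let $X$ have genus $h\geq2$. We assume that $F$ is flat and simple, meaning that its only holomorphic endomorphisms are scalars. This includes the trivial line bundle and all stable bundles of degree zero.
\begin{quote}\itshape
The map \eqref{eq:gr} is an isomorphism for every $d$, every $\lambda$ and every $g\neq0$. Consequently,
\begin{equation}\label{eq:count}
\sum_{d\geq0}q^d\dim(\cB_d/\cB_{d+1})=\frac{1}{1-q}\prod_{a\geq1}\frac{1}{(1-q^a)^{K^2(2a-1)(h-1)}}\,.
\end{equation}
\end{quote}

We first need some cohomology groups. For $a\geq2$ there is no non-zero section of $\End F\otimes\omega^{1-a}$. Indeed, multiplying it by a non-zero section of $\omega^{a-1}$ would give a non-zero endomorphism of $F$ which vanishes somewhere. Serre duality then gives
\begin{equation}\label{eq:H1}
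H^1(X,\End F\otimes\omega^a)=0\quad(a\geq2)\,,\qquad H^1(X,\End F\otimes\omega)\simeq H^1(X,\omega)=\bC\,,
\end{equation}
where the isomorphism is the trace. By Riemann-Roch, $\dim\fh_a=K^2(2a-1)(h-1)+\delta_{a,1}$. This reduces \eqref{eq:count} to the first claim.

The conditions on $C_a$ involve only its permutations, the $C_b$ with $|b|<|a|$ and the removal of zero entries. We can thus build an amplitude by induction on total spin. Suppose that all conditions hold for $|b|<d$, and fix $a$ with $|a|=d$ and all $a_r\geq1$.

In a chart, (B3) determines $C_a$ up to the arbitrary holomorphic function $f_a$. By (R2), a change of chart takes local solutions to local solutions. Two local solutions differ by a holomorphic section of $\Omega_a$. The obstruction to a global solution is therefore a \v{C}ech class in
\begin{equation}
H^1(X^n,\Omega_a)=\bigoplus_{r:\,a_r=1}H^1(X,\omega)\otimes\bigotimes_{s\neq r}\fh_{a_s}\,,
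\end{equation}
where we used the K\"unneth formula and \eqref{eq:H1}.

To evaluate its $r$-th component, take the trace over the $r$-th flavor factor and fix the other $z_s$ at distinct points. The remaining components restrict to zero on this curve. In flat frames, \eqref{eq:U1law} shows that the local solutions $\Tr_rC_a\,dz_r$ are meromorphic one-forms with holomorphic differences. Their class in $H^1(X,\omega)$ is the sum of their residues at the points $z_s$.

Each residue can be computed in a chart containing all the $z_s$. There we complete the known data to an amplitude by setting $f_b=0$ for $|b|\geq d$ in \eqref{eq:general}. By Section \ref{sec:converse}, this amplitude is a conformal block on the chart. The residue then vanishes by \eqref{eq:zeromode}. Hence the obstruction vanishes and a global $C_a$ exists.

We choose such a solution for one $a$ in each permutation orbit and average it over the stabilizer of $a$. The other $C_a$ of total spin $d$ are defined by symmetry and by (B2). They obey (B3) because of (R4). This completes the induction step.

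Finally, start the induction from $C_b=0$ below spin $d$ and from any element of $\Sym(\fh)_d$ at spin $d$. The result is an amplitude with that leading term, so \eqref{eq:gr} is onto.

The classical backgrounds $\ell(z)$ on $X$ form an affine space modeled on $\prod_a\fh_a$, and \eqref{eq:count} also counts the polynomial functions on that space. None of the classical moduli is lifted at any order in the 't Hooft expansion.

\appendix
\section{Properties of the Dunkl expansion}\label{app:dunkl}
\subsection{Complex powers}\label{app:powers}
Let $\delta=\pa_1\cdots\pa_n$ and write $E_n=(1+R)\delta$, with $R$ of negative order. Then
\begin{equation}
E_n^L=(1+R_0)(1+R_1)\cdots(1+R_{L-1})\,\delta^L\,,\qquad R_k=\delta^kR\,\delta^{-k}\,.
\end{equation}
By the Leibniz rule, the coefficients of $R_k$ are polynomials in $k$. A term of order $-d$ involves $j\leq d$ of the $R_k$ and a finite set of monomials independent of $L$. Its coefficient is a sum of polynomials over $0\leq k_1<\dots<k_j<L$, and hence a polynomial in $L$. This defines $E_n^\lambda$. The same argument applies to $I_n$.

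Since $E_n$ preserves symmetric functions, $Y^{L+m}=Y^{j+m}E_n^{L-j}$ for any fixed large $j$. This proves the polynomiality used to define $Y^{\lambda+m}$.

Dunkl coefficients are found by a triangular procedure, which preserves polynomial dependence on $\lambda$. An identity between such coefficients, or the absence of a pole in one of them, thus holds for all $\lambda$ once it holds for infinitely many integers. For example, $E_n^\lambda E_n^\mu=E_n^{\lambda+\mu}$ and $[H_n,E_n^\lambda]=0$, and permutations act on $Y^{\lambda+m}$ by permuting $m$.

\subsection{Products, covariance and clusters}
Let $\cH$ be the algebra generated by the $y_r$, the $\sigma_{rs}$ and the holomorphic $\End(\bC^K)^{\otimes n}$-valued functions $f$ on $D^n$. We have
\begin{equation}
y_rf-fy_r=\pa_rf+g\sum_{s\neq r}\frac{\sigma_{rs}(f)-f}{z_{rs}}\,\sigma_{rs}\,,
\end{equation}
and the divided differences are holomorphic. Every $x\in\cH$ is therefore a finite sum of terms $f\,y^m\sigma$, with $\sigma$ a permutation of the coordinates. On symmetric functions $\sigma$ acts as a constant matrix, which commutes with $y^m$. It follows that $[x]$ is regular for every $x\in\cH$.

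For (R1), it is enough to take $T=fY^{\lambda+m}$ and $T'=\sum_{|m'|=d}f'_{m'}Y^{\mu+m'}$, since finitely many such products contribute at each order. The symmetry of $T'$ is a condition on the $f'_{m'}$ which does not depend on $\mu$. For large integers $\lambda$ and $\mu$ we have $T=[x]$ and $T'=[x']$ with $x,x'\in\cH$. As $T'$ preserves symmetric functions, $TT'=[xx']$ is regular. Polynomiality in $\lambda$ and $\mu$ gives the general case.

For (R2), the Dunkl operators in another injective coordinate $w$ satisfy
\begin{equation}
w'(z_r)\,y_r^{(w)}=y_r+g\sum_{s\neq r}\left(\frac{w'(z_r)}{w(z_r)-w(z_s)}-\frac{1}{z_{rs}}\right)\sigma_{rs}\,.
\end{equation}
The bracket is holomorphic, so $y_r^{(w)}\in\cH$. For large odd $\lambda$, the prefactors in \eqref{eq:law}, multiplied over all variables, are symmetric holomorphic functions. The transform of $Y^{\lambda+m}$ then has the form $[x]$ with $x\in\cH$. It is regular, with leading term $\prod_rw'(z_r)^{-m_r}\pa^{\lambda+m}$. By polynomiality this holds for all $\lambda$. A coefficient on the left is simply conjugated by the change of frame, and (R2) follows.

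For (R3), shrink $D$ to a disjoint union of discs, one for each cluster. Let $\chi_{rs}$ equal one when $z_r$ and $z_s$ lie in the same disc, and zero otherwise. The function $(1-\chi_{rs})/z_{rs}$ is holomorphic, so
\begin{equation}
y_r'=\pa_r+g\sum_{s\neq r}\frac{\chi_{rs}}{z_{rs}}\,\sigma_{rs}\in\cH\,.
\end{equation}
Near the chosen point, $y_r'$ is the Dunkl operator of the cluster containing $r$. Thus $[(y')^m]$ is the product of the cluster $Y$'s, and it is regular. By polynomiality, for every $\lambda$ this product equals $Y^{\lambda+m}$ plus a holomorphic combination of $Y$'s of lower order. Such a triangular change of basis has a holomorphic inverse, which proves (R3).

\subsection{Decoupling}
Fix an integer $L\geq1$. Write operators with functions on the left, derivatives in the middle and exchanges on the right. Let $\tau_s(x)$ be the coefficient of $\pa_s^L$ in $x$. We claim that if $0\leq m_r\leq L$ for all $r$, then $y^m$ has degree at most $L$ in each derivative and
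\begin{equation}\label{eq:top}
\tau_s(y^m)=\delta_{m_s,L}\prod_{r\neq s}\hat y_r^{\,m_r}\,.
\end{equation}
Here the $\hat y_r$ are the Dunkl operators with the variable $z_s$ omitted.

We use induction on $|m|$, the case $m=0$ being clear. Write $y^m=y_r\,y^{m'}$, so that $m'_r<L$ and hence $\tau_r(y^{m'})=0$. Multiplication by $\pa_r$ then keeps all degrees at most $L$, while the exchanges only permute the degrees. This proves the bound.

If $y^m$ is a power of $y_s$, \eqref{eq:top} is read off from its leading term. Otherwise we can choose $r\neq s$ above, and
\begin{equation}
\tau_s(y_r\,y^{m'})=\hat y_r\,\tau_s(y^{m'})+\frac{g}{z_{rs}}\,\sigma_{rs}\,\tau_r(y^{m'})=\hat y_r\,\tau_s(y^{m'})\,.
\end{equation}
This completes the induction.

Trading the exchanges for flavor permutations does not affect the derivatives. So \eqref{eq:top} with $m_r=L-a_r$ gives (R4) for all large integers $\lambda=L$, and therefore for all $\lambda$.

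\end{document}
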